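\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Equivariant normal form along non-compact orbits]{Equivariant normal form along non-compact orbits of integrable Hamiltonian systems\\
{\it Forme normale \'equivariante le long d'orbites non compactes des syst\`emes hamiltoniens int\'egrables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
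We linearize an integrable Hamiltonian system, symplectically and equivariantly, along any nondegenerate orbit on which its flows are complete. Neither the orbit nor the symmetry group has to be compact. The group may permute the fibers and reverse the symplectic form. It must act properly and have a cocompact subgroup preserving the moment map, and neither condition can be dropped. For incomplete orbits we find the exact condition under which linearization is guaranteed. The proof includes a complete proof of Eliasson's smooth local theorem for all Williamson types.

\medskip
\noindent{\sc R\'esum\'e.} Nous lin\'earisons un syst\`eme hamiltonien int\'egrable le long de toute orbite non d\'eg\'en\'er\'ee compl\`ete, de mani\`ere symplectique et \'equivariante. Le groupe de sym\'etrie peut \^etre non compact, permuter les fibres et renverser la forme symplectique. Un crit\`ere optimal est donn\'e pour les orbites incompl\`etes, ainsi qu'une preuve du th\'eor\`eme d'Eliasson lisse pour tous les types de Williamson.
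\end{abstract}
\maketitle

\section{Introduction}

An integrable system on a symplectic manifold $(M^{2n},\omega)$ is a moment map
$$F=(f_1,\dots,f_n):M\to\R^n$$
whose components Poisson commute and are independent on a dense set. Its level sets form a singular Lagrangian fibration. Each of them is a union of orbits of the local $\R^n$-action generated by the Hamiltonian vector fields $X_{f_j}$. This paper describes the fibration, together with its symmetries, near one orbit $O$.

For a compact regular orbit, the description is the action-angle theorem of Liouville, Mineur and Arnold. At a nondegenerate fixed point, the fibration is equivalent to that of the quadratic part of $F$. This goes back to Vey \cite{V} for analytic systems and to Eliasson \cite{E1,E2} for smooth ones. Miranda and Zung \cite{MZ} joined the two pictures. They obtained a linear model near a compact nondegenerate orbit, equivariantly for a compact symplectic group that preserves each $f_j$.

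Their hypotheses leave out many natural cases. The orbits that join the hyperbolic or focus-focus points of a compact fiber are not compact. A symmetry that exchanges two identical degrees of freedom does not preserve each $f_j$, and time reversal is not symplectic. Moreover, the smooth case of their theorem takes Eliasson's theorem as an input, and it has been questioned whether that theorem has a complete proof in the literature for all types of singularities \cite[\S1.2]{KO}.

We prove a normal form theorem that covers all these cases and does not assume Eliasson's theorem. We also show that it becomes false for arbitrary orbits or arbitrary proper actions, and we determine exactly for which orbits it survives.

\section{Preliminaries and statement of the main results}

Our conventions are $\iota_{X_f}\omega=df$ and $\{f,g\}=X_gf$. The time-one map of $X$ is $\exp X$, and $\phi^T=\exp\sum T_jX_{f_j}$ for $T\in\R^n$. A \emph{first integral} is a function commuting with all the $f_j$. A symplectic or antisymplectic map between two systems \emph{preserves the fibration} if it takes local first integrals to local first integrals.

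\subsection{Nondegenerate orbits}

Let $F$ have rank $m$ and corank $k=n-m$ at a point $x_0$ of an orbit $O$. The space $E=\ker dF(x_0)/T_{x_0}O$ is symplectic of dimension $2k$. The linear combinations of the $f_j$ that are critical at $x_0$ induce an abelian subalgebra $\fh\subset\mathfrak{sp}(E)$. The point and its orbit are \emph{nondegenerate} if $\fh$ is a Cartan subalgebra.

The $X_{f_j}$ provide $m$ commuting vector fields that frame $O$. They define a local diffeomorphism $\theta:\wt O\to\R^m$ on the universal cover. An element $\gamma$ of $\Pi=\pi_1(O)$ satisfies $\theta\circ\gamma=\theta+b_\gamma$, and $b_\gamma$ is called its \emph{period}. We call $O$ \emph{complete} if the flows are complete on $O$, as happens when $O$ is compact or $F$ is proper. Then $\theta$ is a diffeomorphism and $O\cong\T^l\times\R^{m-l}$ for some $l$.

\subsection{The Williamson type of an orbit}

By Williamson's classification, $E\cong\R^{2k}$ is a sum of $k_e$ elliptic, $k_h$ hyperbolic and $k_f$ focus-focus \emph{blocks}. The algebra $\fh$ is spanned by the Hamiltonian vector fields of the following functions $q_1,\dots,q_k$:
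$$\begin{array}{lll}
\text{elliptic:}&(\R^2,\,dx\wedge dy),&(x^2+y^2)/2;\\
\text{hyperbolic:}&(\R^2,\,dx\wedge dy),&xy;\\
\text{focus-focus:}&(\mathbb C^2,\,\re\,dx\wedge dy),&\re xy,\ \ \im xy.
\end{array}$$
The elliptic functions and the functions $\im xy$ have $2\pi$-periodic flows, and we call them \emph{periodic}. The linear symplectic maps preserving $q=(q_1,\dots,q_k)$ form the group $\exp\fh\times\{\pm1\}^{k_h}$. The second component of such a map is its \emph{sign}.

The eigenlines of the hyperbolic blocks form line bundles over $O$. Let $\widehat O\to O$ be the smallest covering on which they are all trivial. It is finite, with deck group contained in $\{\pm1\}^{k_h}$.

\subsection{The linear model}

On $\wt V=T^*\wt O\times\R^{2k}$, with coordinates $(\theta,p,z)$, take the symplectic form $\sum d\theta_a\wedge dp_a+\omega_{\R^{2k}}$ and the moment map $h=(p,q(z))$. A diffeomorphism of $\wt V$ is \emph{linear} if it has the form
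\begin{equation}\label{lin}
(\theta,p,z)\mapsto(A\theta+b,\ \varepsilon\,{}^t\!A^{-1}p,\ Bz),\qquad\varepsilon=\pm1,
\end{equation}
where $B$ is a linear map that multiplies $\omega_{\R^{2k}}$ by $\varepsilon$ and preserves the span of the $q_j$.

A \emph{linear model} is a quotient $\wt V/\Pi$, where $\Pi$ acts on $T^*\wt O$ by deck transformations and on $\R^{2k}$ by linear symplectic maps preserving $q$. If $O$ is complete and the latter action has finite image $\Gamma$, the model has the form
$$V/\Gamma,\qquad V=T^*(\T^l\times\R^{m-l})\times\R^{2k}.$$
An action on a linear model is \emph{linear} if its elements lift to maps \eqref{lin}.

A \emph{symmetry group} of $(F,O)$ is a Lie group $G$ acting on $M$ by symplectic or antisymplectic diffeomorphisms that preserve $O$ and the fibration. Put $G_F=\{g\in G:F\circ g=F\}$. A \emph{$G$-linearization} is an equivariant, fibration-preserving symplectomorphism from an invariant neighborhood of $O$ onto an open subset of a linear model with a linear $G$-action, which maps $O$ onto $\{p=z=0\}$.

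\begin{thm}\label{main}
Let $O$ be a complete nondegenerate orbit of a smooth integrable system. Let $G$ be a symmetry group that acts properly and for which $G/G_F$ is compact. Then there is a $G$-linearization with values in a model $V/\Gamma$, where $\Gamma$ is finite. It is real analytic if the system and the action are.

If $F$ depends smoothly or analytically on a parameter $\lambda$, and the hypotheses on $G$ hold for the whole family, then the linearization can be chosen to depend on $\lambda$ in the same way near $O\times\{0\}$, with a model independent of $\lambda$.
\end{thm}

In the last statement the action is fixed and $G_F$ consists of the elements preserving every $F_\lambda$. Without completeness, the answer depends on the periods.

\begin{thm}\label{incomplete}
Let $O$ be any nondegenerate orbit of a smooth integrable system, and let $b:H_1(\widehat O;\R)\to\R^m$ be the period map.
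\begin{enumerate}
\item If $b$ is injective, there is a $G$-linearization for every compact symmetry group $G$. It is analytic if the data are.
\item If $b$ is not injective, there is a smooth symplectic form near $O$, equal to $\omega$ to infinite order along $O$, for which $F$ is integrable but has no linearization along $O$, even with $G$ trivial.
\end{enumerate}
\end{thm}

Both theorems rest on a local statement. A \emph{normal chart} at $x_0$ is a system of canonical coordinates $(\theta,p,z)$ centered at $x_0$ in which $\{f_i,h_j\}=0$ for all $i,j$.

\begin{thm}\label{local}
A smooth integrable system has a normal chart at every nondegenerate point, of any rank and any Williamson type. If the system depends smoothly on a parameter, so does the chart.
\end{thm}

Remarks.

1) The theorem of Miranda and Zung \cite[Theorem 2.1]{MZ} is the case of Theorem \ref{main} in which $O$ and $G$ are compact and $G$ preserves $\omega$ and $F$. For such a group our proof gives $A=I$ and $q\circ B=q$ in \eqref{lin}, as in their statement. Theorem \ref{main} applies to every compact symmetry group and to every proper action preserving $F$. It also applies to mixed cases, such as crystallographic groups acting along $O=\R^m$.

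2) Compact orbits without a group were treated earlier by Dufour and Molino \cite{DM} and Eliasson \cite{E2} in the elliptic case, and by Ito \cite{I} in the analytic case.

3) The closest later results are analytic. Kudryavtseva and Oshemkov \cite[\S1.2]{KO} linearize analytic systems along complete non-compact orbits, without a group. Kudryavtseva \cite{Ku} gives an equivariant version of Vey's theorem. The smooth non-compact case, the class of groups in Theorem \ref{main}, and Theorem \ref{incomplete} appear to be new.

4) The statement of Theorem \ref{local} is due to Eliasson \cite{E1,E2}; see also Miranda's thesis \cite{Mi}. Only the proof is claimed here. Complete proofs are available in corank one \cite{CV}, in the elliptic case \cite{E2,DM}, and for one focus-focus block \cite{VW,Ch}. For analytic systems we quote the fact that an analytic normal chart exists at every nondegenerate point (\cite{V}, \cite[\S1.2]{KO}).

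5) Several tools are borrowed. Lemma \ref{div} is classical in this subject, and Lemma \ref{shift} is a variant of \cite[Theorem 3.2 and Corollary 3.4]{MZ}. Lemma \ref{flat} is a form of Sternberg's theorem, proved with Nelson's wave operators \cite{N}. Zung \cite{Z} combined blowing up with Sternberg's theorem for completely integrable vector fields. Linearization by averaging an Euler-like vector field comes from Bursztyn, Lima and Meinrenken \cite{BLM}, and its weighted version from Meinrenken \cite{Me}.

Section 3 proves Theorem \ref{local}. Section 4 proves Theorem \ref{main} and the first half of Theorem \ref{incomplete}. The second half, and examples concerning the hypotheses on $G$, are in the Appendix.

\section{The case of a fixed point}

All objects in this section are germs and may depend on a parameter $\lambda$ near $0$. Differentials and brackets do not involve $\lambda$. A function is \emph{flat} along a set if all its derivatives vanish there. We argue by induction on the corank, and the inductive step splits off one block at a fixed point.

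\subsection{Five lemmas}

\begin{lemma}\label{div}
{\rm(a)} A $1$-form $\beta$ annihilating all the $X_{h_j}$ can be written uniquely as $\sum a_jdh_j$. If $\beta$ is exact, the $a_j$ are first integrals of $h$.

{\rm(b)} Let $g(w)$ be a first integral of a single block, depending on parameters. If the block is elliptic or focus-focus, $g$ is a smooth function of $q(w)$ and the parameters. If it is hyperbolic, then $g=g^\pm(xy)$ on $\pm x\ge0$, where $g^+(s)-g^-(s)$ is flat along $s=0$. Conversely, every such pair $g^\pm$ defines a smooth first integral.
\end{lemma}

\begin{proof}
(a) The condition splits over the blocks and is trivial in the variables $(\theta,p)$. On a hyperbolic or focus-focus block it reads $xA=yB$, where $\beta=\re(A\,dx+B\,dy)$. The analytic germs $x,y$ are coprime. Smooth relations among analytic germs are generated by analytic ones \cite[Ch.~VI]{Ma}, so $A=yC$ and $B=xC$. The elliptic case is the same. Uniqueness holds because the $dh_j$ are independent on a dense set. The last claim follows by taking Lie derivatives along the $X_{h_i}$.

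(b) The elliptic case is Whitney's theorem on even functions. Otherwise put $g^\pm(s)=g(\pm\epsilon,\pm s/\epsilon)$. The level sets of $xy$ in $\{0<|x|\le\epsilon,\ |y|\le\epsilon\}$ are connected in the focus-focus case and consist of two arcs in the hyperbolic case. This gives the formulas. Both $g^\pm(xy)$ have the Taylor series of $g$ along $w=0$. For the converse, note that $(g^+-g^-)(xy)$ is flat along $x=0$.
\end{proof}

In a normal chart we therefore have $dF=a\,dh$, where $a$ is a matrix of first integrals. It is invertible by nondegeneracy. Hence $F$ and $h$ have the same first integrals and local orbits, and part (a) holds with $F$ in place of $h$. The singular set is the union of the submanifolds $K_i=\{w_i=0\}$, where $w_i$ denotes the coordinates of the $i$-th block.

For a map $\Theta(\xi)=\phi^{T(\xi)}(\xi)$, the chain rule gives
\begin{equation}\label{flow}
\Theta^*\omega=\omega+\sum dT_j\wedge df_j .
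\end{equation}
If $\Theta$ is symplectic, contraction with $X_{f_i}$ shows that the $T_j$ are first integrals. Then $\sum T_jdf_j=dc$ for a first integral $c$, and $\Theta=\exp X_c$.

\begin{lemma}\label{shift}
In a normal chart, let $\psi$ be a symplectomorphism preserving $F$ which, for $\lambda=0$, fixes the origin and induces the identity on $E$. Then $\psi(\xi)=\phi^{T(\xi)}(\xi)$ for a unique smooth $T$ vanishing at the origin. If $\psi$ is the identity to infinite order along $\lambda_1=0$, then $T$ is flat there.
\end{lemma}

\begin{proof}
The map $\psi$ preserves the singular set and, being the identity on $E$, each $K_i$. For a hyperbolic block, $(x_iy_i)\circ\psi$ is a first integral vanishing on $K_i$. By Lemma \ref{div}(b) it vanishes on $\{x_iy_i=0\}$. In view of its derivative, $\psi$ thus preserves $\{x_i=0\}$ and each of its two sides. On each closed orthant cut out by these hypersurfaces, Lemma \ref{div}(b) expresses $F$ as a local diffeomorphism composed with $h$. Hence $h\circ\psi=h$.

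Fix a block, with coordinates $w$. Put $w'=w\circ\psi$ and $\mu=(w+w')/2$. We may use $\mu$ as a coordinate in place of $w$. The functions of the block are quadratic and agree at $w$ and $w'$, so their differentials at $\mu$ annihilate $w'-w$. Applying Lemma \ref{div}(a) to $\omega(w'-w,\cdot)$ gives $w'-w=C\mu$, where $C$ is smooth, $\fh$-valued and zero at the origin. Thus
$$w'=(1-C/2)^{-1}(1+C/2)\,w=\exp\big(2\operatorname{artanh}(C/2)\big)\,w,$$
and the exponent lies in $\fh$. Together with $\theta\circ\psi-\theta$, these exponents express $\psi$ through the flows of $h$, hence through those of $F$.

At a regular point $\xi$, the map $T\mapsto\phi^T(\xi)$ embeds a ball whose radius does not depend on $\xi$. This gives uniqueness and flatness at regular points, and these are dense.
\end{proof}

\begin{lemma}\label{isotopy}
Let $F_t$ be a family of systems with normal charts depending smoothly on $t$. Let $\varphi_t$ be the flow of a time-dependent symplectic vector field $Y_t$. The systems $F_t\circ\varphi_t$ have the same first integrals if and only if the components of $\p_tF_t+Y_tF_t$ are first integrals of $F_t$.
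\end{lemma}

\begin{proof}
Put $g_t=F_t\circ\varphi_t$. The condition says that $\p_tg_t$ commutes with $g_t$, which is clearly necessary. If it holds, Lemma \ref{div}(a) gives a linear equation $\p_tdg_t=b_t\,dg_t$. Hence $dg_t=B_t\,dg_0$ with $B_t$ invertible.
\end{proof}

\begin{lemma}\label{lift}
Let $W$ be a block, or $T^*\R^m$ with the moment map $p$. Let $\varphi_w$, $w\in W$, be symplectomorphisms of a symplectic vector space, with $\varphi_w$ constant along the orbits in $W$. Then there is a symplectomorphism $(w,v)\mapsto(w',\varphi_w(v))$ of the product such that $w'$ lies on the orbit of $w$.
\end{lemma}

\begin{proof}
Let $u_t(w,v)$ be the Hamiltonian of the isotopy $t\mapsto\varphi_{tw}\varphi_0^{-1}$, normalized by $u_t(w,0)=0$. It is constant along the orbits in $W$. By Lemma \ref{div}(a), its flow on the product moves $w$ within its orbit. This flow therefore acts on $v$ by $\varphi_{tw}\varphi_0^{-1}$. Compose its time-one map with $\mathrm{id}\times\varphi_0$.
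\end{proof}

\begin{lemma}\label{flat}
Let $(x,y)$ be the coordinates of a hyperbolic or focus-focus block, and $v$ further coordinates. Put $L=X_{\re xy}$, whose flow is $(e^tx,e^{-t}y,v)$. If a vector field $R$ is flat along $K=\{x=y=0\}$, there is a diffeomorphism $\chi$, equal to the identity to infinite order along $K$, such that $\chi^*(L+R)=L$.

If $R$ has a Hamiltonian that is flat along $K$, then $\chi$ can be chosen symplectic. If $R$ is invariant under the circle action of $\im xy$, then $\chi$ can also be chosen to commute with this action.
\end{lemma}

\begin{proof}
Suppose first that $R$ has compact support and is flat along $x=0$. Put $X=L+R$ and $\Omega_t=\exp(tX)\circ\exp(-tL)$. Then
$$\p_t\Omega_t=\big(D\exp(tX)\cdot R\big)\circ\exp(-tL).$$
All derivatives of $X$ of positive order are bounded. So each derivative of $\exp(tX)$ of positive order grows at most exponentially in $t$, uniformly in space. Every derivative of $R$ is $O(|x|^N)$ for all $N$. For $t\ge0$, the derivatives of order $j$ of $\p_t\Omega_t$ are therefore bounded by $C_{j,N}e^{(c_j-N)t}|x|^N$.

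Hence $\Omega_t$ converges in $C^\infty$ as $t\to+\infty$. The limit $\Omega$ is the identity to infinite order along $x=0$. The relation $\exp(sX)\Omega_t=\Omega_{t+s}\exp(sL)$ gives $\Omega^*X=L$.

In general, cut $R$ off and use a function of $|y|/|x|$ to write $R=R_1+R_2$. Here $R_1$ vanishes for $|y|\ge2|x|$ and $R_2$ vanishes for $|y|\le|x|$. Both are smooth because $R$ is flat along $K$. The map $\Omega$ associated with $R_1$ takes $L+R$ to $L+\Omega^*R_2$. Near the origin $\Omega^*R_2$ vanishes for $|y|\le|x|/2$, so it is flat along $y=0$. Repeat the construction with $x,y$ exchanged and time reversed.

In the Hamiltonian case apply the cutoffs to the Hamiltonian. In the invariant case choose them invariant.
\end{proof}

\subsection{Formal normal form along an invariant subspace}

From now on $k\ge1$, and we assume Theorem \ref{local} for all coranks less than $k$. We consider a family $f=(f_1,\dots,f_k)$ of systems on $\R^{2k}$ with $f=q+O(|z|^3)$ for $\lambda=0$. The coordinate changes in the next lemma and proposition preserve this property.

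Given a nonzero sum $W$ of blocks, let $K$ be the sum of the others. Write $z=(w,v)\in W\times K$, and accordingly $q=(q',q'')$ and $f=(f',f'')$.

\begin{lemma}\label{formal}
Suppose that $K$ is invariant under the flows for all $\lambda$. After a symplectic change of coordinates preserving $K$, there are a smooth map $N(s,v)$ and a smooth matrix $a(s,v)$ such that
\begin{enumerate}
\item $f-N(q',v)$ is flat along $K$;
\item $ds-a\,dN$ is flat along $s=0$.
\end{enumerate}
If $W$ is a focus-focus block and $f$ commutes with $\im xy$, the change of coordinates can be chosen to commute with the corresponding circle action.
\end{lemma}

\begin{proof}
Let $f^{[d]}$ be the part of $f$ of degree $d$ in $w$. Invariance of $K$ means that $f^{[1]}=0$, so the $f_j^{[0]}$ commute on $K$. The system $f''^{[0]}$ has a normal chart by induction. Hence $df'^{[0]}=A\,df''^{[0]}$, where $A$ is a matrix of first integrals on $K$ vanishing at the origin. Put
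$$\cD_j=\{\,\cdot\,,f_j^{[0]}\}_v+\{\,\cdot\,,f_j^{[2]}\}_w,\qquad Q=f'^{[2]}-Af''^{[2]},$$
so that $\cD'-A\cD''=\{\,\cdot\,,Q\}_w$.

In degree two, $\{f_i,f_j\}=0$ reads $\cD_jf_i^{[2]}=\{f_j^{[2]},f_i^{[0]}\}_v$. Combining these equations with the coefficients $(1,-A)$ gives $\cD_jQ=0$. In particular the components of $Q$ commute in $w$.

These components equal $q'$ at $(v,\lambda)=0$, so they span a Cartan subalgebra of $\mathfrak{sp}(W)$. This subalgebra is conjugate to the standard one by the time-one map of a quadratic form $u(w)$ that is smooth in $(v,\lambda)$ and zero at $(v,\lambda)=0$. Indeed, a Cartan subalgebra is the centralizer of a regular element, and the conjugation map from the product of the group and the subalgebra to $\mathfrak{sp}(W)$ is a submersion at such an element.

Apply the time-one map of $u$ on $W\times K$, which fixes $K$ pointwise. At each $v_0$, $Q$ is the quadratic part in $w$ of $f'-A(v_0)f''$ at its critical point $(0,v_0)$. So we now have $Q=Bq'$ for an invertible matrix $B(v)$. The equation $\cD_jQ=0$ becomes
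$$\{B,f_j^{[0]}\}_v\,q'+B\{q',f_j^{[2]}\}_w=0 .$$
Decompose complex polynomials in $w$ into joint eigenspaces of the operators $\{\,\cdot\,,q'_l\}$. The first term has eigenvalue zero and the second has no such component, so both vanish. Thus $\cD_j$ preserves the eigenspaces, and $C=B^{-1}(1,-A)$ is a matrix of first integrals on $K$ with
$$\sum_jC_{lj}\cD_j=\{\,\cdot\,,q'_l\}.$$

Let $d\ge3$, and suppose that the terms of $f$ of degree less than $d$ commute with $q'$. Let $\rho_j$ be the component of $f_j^{[d]}$ with joint eigenvalue $\mu\ne0$. The corresponding part of $\{f_i,f_j\}=0$ is $\cD_j\rho_i=\cD_i\rho_j$. Choose $l$ with $\mu_l\ne0$ and put $u_\mu=\mu_l^{-1}\sum_jC_{lj}\rho_j$. Then
$$\cD_iu_\mu=\mu_l^{-1}\sum_jC_{lj}\cD_j\rho_i=\rho_i .$$
Let $u^{[d]}$ be the real part of $\sum_\mu u_\mu$. Adding it to the Hamiltonian of the coordinate change alters $f_i$ by $-\cD_iu^{[d]}$ plus terms of higher degree, and so removes all the $\rho_i$.

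All coefficients are defined on a fixed neighborhood, so we may take a Borel sum of the $u^{[d]}$. A polynomial commuting with $q'$ is a polynomial in $q'$, and a second Borel sum gives (1). In the circle-invariant case, perform the conjugation inside the centralizer of the circle and use invariant cutoffs.

For (2), we first solve $d_vN'=\widehat A\,d_vN''$ as a formal series in $s$, starting with $A$. The $N_j$ commute formally in $v$. So at each stage the remainder formally annihilates the fields $X_{N''_j}$, and its lowest coefficients annihilate the fields of $f''^{[0]}$. Lemma \ref{div}(a) then provides the next coefficients of $\widehat A$. By uniqueness they are defined on a fixed neighborhood. It follows that, formally,
$$dN'-\widehat A\,dN''=(\p_sN'-\widehat A\,\p_sN'')\,ds .$$
The matrix on the right is the identity at the origin. Invert it and take a Borel sum.
\end{proof}

\subsection{Splitting off one block}

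\begin{prop}\label{split}
Let $W$ be any one of the blocks. There are canonical coordinates in which $f$ commutes with $q'$.
\end{prop}

\begin{proof}
\emph{Step 1. Blowing up.} A generic linear combination of the $f_j$ has a nondegenerate critical point depending smoothly on $\lambda$. Being isolated, this point is fixed by all the flows, and we translate it to the origin. Apply Lemma \ref{formal} to the sum of all the blocks, and replace $f$ by $N^{-1}\circ f$. The first integrals are unchanged, and now $f-q$ is flat along $z=0$.

The rescaled systems
$$f_r(z)=r^{-2}f(rz)$$
form a smooth family with parameters $(r,\lambda)$, and $f_r-q$ is flat along $r=0$. Every point of the unit sphere is nondegenerate for $q$, of corank less than $k$. By induction, the family $f_r$ has a normal chart at each of these points. Since the sphere is compact, every $z\ne0$ close to the origin is nondegenerate for $f$, of corank less than $k$. In particular, regular points are dense.

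We shall use the fact that a smooth function of $(z/|z|,|z|)$ which is flat along $|z|=0$ is a smooth function of $z$, flat at the origin.

\smallskip
\emph{Step 2. Periodic flows.} Suppose that $W$ is elliptic or focus-focus, and let $q_j$ be its periodic function. The time-$2\pi$ map of the $j$-th component of $f_r$ is the identity to infinite order along $r=0$. Lemma \ref{shift} expresses it, near each point of the sphere, through the flows of $f_r$ with times that are flat along $r=0$. By uniqueness these times patch together.

Scaling back, we obtain a smooth map $T(z)$, flat at $z=0$, with
$$\phi^{2\pi e_j-T(z)}(z)=z .$$
By \eqref{flow}, the $T_i$ are first integrals and $df_j-\frac1{2\pi}\sum T_i\,df_i=dI$ for a first integral $I$. The flow of $I$ is $2\pi$-periodic, and we may take $I-q_j$ flat at $z=0$. The equivariant Darboux theorem, with parameters, gives coordinates tangent to the previous ones in which $I=q_j$.

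If $W$ is elliptic, the proposition is proved. If $W$ is focus-focus, then $f$ commutes with $\im xy$. The fixed set $K$ of this circle action is therefore invariant.

\smallskip
\emph{Step 3. The invariant manifold of a hyperbolic block.} Let $W$ be hyperbolic. We make $K$ invariant; for $k=1$ it already is. Let $z_0\in K$ be a unit vector. Near $z_0$, the singular set of $f_r$ is a finite union of pairwise transverse invariant submanifolds, depending smoothly on $(r,\lambda)$. For $r=0$ it is the singular set of $q$. So exactly one of these submanifolds is tangent to $K$ at $z_0$, and it is a graph $w=\kappa(v,r)$.

The other submanifolds are transverse to all graphs over $K$ of small slope. Hence this is the only graph of small slope contained in the singular set.

On this graph the maximal minors of $df_r$ vanish, so those of $dq$ are flat along $r=0$. Among them are $x\Delta(v)$ and $y\Delta(v)$, where $\Delta$ is a nonzero polynomial. Hence $\kappa$ is flat along $r=0$ where $\Delta\neq0$, and by density everywhere.

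By uniqueness, these graphs fit together when scaled back. They form the invariant graph $w=|v|\,\kappa(v/|v|,|v|)$, which is smooth and flat at $v=0$. It is a symplectic submanifold. The relative Darboux theorem gives coordinates tangent to the previous ones in which it is $K$.

\smallskip
\emph{Step 4. A first integral with prescribed jet.} Now $W$ is hyperbolic or focus-focus, and $K$ is invariant. In the focus-focus case, all constructions below commute with the circle action. Write $q'_1=\re xy$, and let $e\in\{1,2\}$ be the number of components of $q'$.

Apply Lemma \ref{formal}. The vector field
$$X=\sum_ja_{1j}(q',v)X_{f_j}$$
is tangent to the orbits, and $X-L$ is flat along $K$. Lemma \ref{flat} gives a diffeomorphism $\chi$, not necessarily symplectic, with $\chi^*X=L$. Then $f\circ\chi$ is a first integral of the block. By Lemma \ref{div}(b),
$$f\circ\chi=N^\pm(q',v),$$
where $N^\pm-N$ is flat along $s=0$. In the focus-focus case only the upper sign is needed.

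Fix a small $\epsilon>0$. Let $P$ be the image under $\chi$ of the point $x=\epsilon$, $y=v=0$. Near $P$ the map $\sigma=q'\circ\chi^{-1}$ is a submersion to $\R^e$. Lemma \ref{formal}(2) shows that $d\sigma$ is a combination of the $df_j$, up to a term that is flat along $\Sigma=\{\sigma=0\}$.

By Step 1 there is a normal chart $(\theta,p,\bar z)$ at $P$, with linear moment map $\bar h$. The functions $X_{\bar h_j}\sigma$ are flat along $\Sigma$, and $d\sigma(P)$ is a combination of the $dp_a$. So $e$ of the vector fields $\p/\p p_a$ span a complement to $T_P\Sigma$. They commute with each other and with the $X_{\bar h_j}$.

Their flows identify a neighborhood of $P$ with a neighborhood in $\Sigma\times\R^e$. In this product the $X_{\bar h_j}$ are tangent to the first factor and independent of $\tau\in\R^e$. The Taylor coefficients of $\sigma_1$ in $\tau$ are therefore annihilated by the $X_{\bar h_j}$. Their Borel sum, with cutoffs depending only on $\tau$, is a first integral near $P$. It differs from $\sigma_1$ by a function that is flat along $\Sigma$.

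The pullback of this first integral by $\chi$ is invariant under $L$, and under the circle in the focus-focus case. It thus has the form $g^+(q',v)$, with $g^+-s_1$ flat along $s=0$. In the hyperbolic case, the point $x=-\epsilon$ gives a function $g^-$ in the same way. By Lemma \ref{div}(b),
$$H=g^\pm(q',v)\circ\chi^{-1}$$
is smooth near the origin, and $H-q'_1$ is flat along $K$.

The identity $dg^\pm\wedge dN_1^\pm\wedge\dots\wedge dN_k^\pm=0$ holds near $(s,v)=0$, because its pullback by the submersion $(q',v)$ holds near the points $x=\pm\epsilon$. Therefore $dH\wedge df_1\wedge\dots\wedge df_k=0$ near the origin, and $H$ is a first integral.

The symplectic form of Lemma \ref{flat} now gives canonical coordinates in which $X_H=L$. In these coordinates $f$ commutes with $q'$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Corank zero is the Darboux--Carath\'eodory theorem. Consider a fixed point of corank $k$, and apply Proposition \ref{split}. By Lemma \ref{div}(a), $\{f_i,f_j\}_w=0$. So the $f_j(w,\cdot)$ commute on $K$, and $f''(w,\cdot)$ is a family of systems of smaller corank. We claim that there are symplectomorphisms $\varphi_w$ of $K$, constant along the orbits in $W$, such that $f''(w,\varphi_w(\cdot))$ commutes with $q''$.

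If $W$ is focus-focus, we apply the induction hypothesis with the parameter $s=xy$.

For the other two cases, consider a one-parameter family $g_t$ of such systems on $K$. Call a function $u(t,v)$ \emph{admissible} if $\p_tg_t+\{g_t,u\}$ commutes with $g_t$. By induction and Lemma \ref{isotopy}, admissible functions exist. The flow of any of them carries a normal chart of $g_0$ to normal charts $\varphi_t$ of $g_t$.

If $W$ is elliptic, take $g_t=f''((t,0),\cdot)$, which is even in $t$. If $u$ is admissible, so are $-u(-t,v)$ and the mean of the two. Hence we may take $u$ odd in $t$. Then $\varphi_t$ is even, and $\varphi_{|w|}$ is smooth in $w$.

If $W$ is hyperbolic, Lemma \ref{div}(b) gives two families $g_t^\pm$ that agree to infinite order at $t=0$. Choose admissible functions $u^\pm$ for them. The difference $\delta=u^+-u^-$ solves
$$\{\{g_i^-,\delta\},g_j^-\}=0$$
up to terms that are flat along $t=0$. In normal charts of $g_t^-$, these equations are invertible linear combinations of the equations $\{\{q''_i,\delta\},q''_j\}=0$, which do not involve $t$. So the Taylor coefficients of $\delta$ in $t$ solve the latter exactly, and so does their Borel sum. After adding this sum to $u^-$, the admissible functions $u^\pm$ agree to infinite order at $t=0$. The same is then true of $\varphi_t^\pm$, and Lemma \ref{div}(b) glues the maps $\varphi^\pm_{xy}$. The claim is proved.

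Lemma \ref{lift} now gives canonical coordinates in which $f$ commutes with $q'$ and $f''$ commutes with $q''$. The components of $f'$ commute in $v$ with $f''$, hence with $q''$. This is a normal chart.

Finally, take a point of rank $m$ and corank $k$. The Darboux--Carath\'eodory theorem makes $m$ of the $f_j$ into coordinates $p_a$, up to constants, and the others are then independent of $\theta$. Apply the result for fixed points with the parameters $(p,\lambda)$, and then Lemma \ref{lift} with $W=T^*\R^m$. This completes the induction. \qed

\section{The general case}

We assume the hypotheses of Theorem \ref{main} or of Theorem \ref{incomplete}(1). For analytic data we use analytic normal charts. Lemmas \ref{div}(a), \ref{shift} and \ref{isotopy} then hold with the same proofs, and the constructions below preserve analyticity.

In a normal chart at $x_0$, the points of rank $m$ in $F^{-1}(F(x_0))$ form the set $\{p=z=0\}$. So $O$ is an embedded submanifold. We replace $M$ by an invariant tubular neighborhood of $O$, which exists because the action is proper \cite{Ka}. We may also assume that the action is effective.

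Let $\wt M$ be the universal cover of $M$, and $\wt G\supset\Pi$ the Lie group of lifts of elements of $G$. It acts properly on $\wt M$, so it preserves a Riemannian metric. An element of $\wt G$ is therefore determined by its germ at a point.

\subsection{Continuation along the orbit}

Fix a normal chart at $x_0\in\wt O$. In any normal chart, first integrals are independent of $\theta$. Their germs thus form a locally constant sheaf on $\wt O$, and $p,q$ extend to a neighborhood of $\wt O$. The fields $X_{p_a}$ commute and frame $\wt O$. So $\theta$ and $z$ also extend uniquely, as solutions of
$$X_{p_a}\theta_b=\delta_{ab},\qquad X_{p_a}z=0 .$$
The flows of these fields transport all the bracket relations. We obtain a fibration-preserving symplectic identification of the germs of $\wt M$ and $\wt V$ along $\wt O$. In it, $F$ is a function of $(p,z)$.

Let $\cA$ be the space of germs of first integrals vanishing at $x_0$. If $c_1,\dots,c_m\in\cA$ have independent differentials at $x_0$, there is another normal chart with $p=c$ and the same $q$. To construct it, parametrize the slice $\{\theta=0\}$ by $(c,z)$ and move it by $\exp\sum\theta_aX_{c_a}$. The computation \eqref{flow} shows that the new coordinates are canonical.

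By Lemma \ref{div}(a), $\cA=\cQ\oplus\cA'$. Here $\cQ$ is the span of the $h_j$, and $\cA'$ consists of the $c$ with $dc=\sum T_jdh_j$ and $T(x_0)=0$. Let $\cQ_0$ be the span of the $q_j$. Let $\cZ\subset\cQ_0$ be the group generated by the $2\pi q_j$ with $q_j$ periodic.

Each $c\in\cA$ has a time-one map $\exp X_c$, defined near $\R^m$ in $T^*\R^m\times\R^{2k}$. This map is the identity if and only if $c\in\cZ$. Indeed, its action on $\R^m$ and on $E$ determines the $\cQ$-component modulo $\cZ$, and uniqueness in Lemma \ref{shift} determines the $\cA'$-component.

Suppose that $g\in\wt G$ preserves $\omega$ and $F$. It translates $\theta$ on $\wt O$ by a vector $b_g$, and its linear part on $E$ lies in $\exp\fh\times\{\pm1\}^{k_h}$. Let $\wt G_+$ be the closed subgroup of those $g$ whose sign is trivial. It has finite index in the preimage of $G_F$.

For $g\in\wt G_+$, choose $\ell\in\cQ$ such that $\exp(-X_\ell)\circ g$, read in the chart, satisfies the hypotheses of Lemma \ref{shift}. That lemma and \eqref{flow} give
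\begin{equation}\label{cg}
g=\exp X_{c_g},\qquad c_g\in\cA/\cZ ,
\end{equation}
in the coordinates $(\theta,p,z)$. By uniqueness of continuation, this holds along all of $\wt O$. Thus $g\mapsto c_g$ is a homomorphism. Neither it nor $\cZ$ depends on the chart, since a change of normal charts continues along $\R^m$ in the same way.

\begin{lemma}\label{lattice}
There are a discrete cocompact subgroup $D$ of $\wt G$, contained in $\wt G_+$ and acting freely on $\wt O$, and a normal chart in which $c_g\in\cQ/\cZ$ for all $g\in D$.
\end{lemma}

\begin{proof}
In Theorem \ref{incomplete}(1), take $D=\pi_1(\widehat O)=\Pi\cap\wt G_+$.

In Theorem \ref{main}, the homomorphism $b:\wt G_+\to\R^m$ is proper, because the action on $\wt O=\R^m$ is proper. Choose $g_1,\dots,g_d\in\wt G_+$ such that the $b_{g_a}$ form a basis of the span of its image. These elements commute by \eqref{cg}. They generate a discrete group $D\cong\Z^d$ acting freely on $\wt O$. Since $b$ is proper, $D$ is cocompact in $\wt G_+$, hence in $\wt G$.

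In both cases there are $g_1,\dots,g_d\in D$ whose classes form a basis of $D^{\rm ab}\otimes\R$ and whose vectors $b_{g_a}$ are independent. Representatives of the $c_{g_a}$ then have independent differentials at $x_0$. Choose a normal chart with $p_a=c_{g_a}$ for $a\le d$. The $\cA'$-component of $c_g$ is a homomorphism from $D$ to a real vector space. It vanishes on the $g_a$, so it vanishes identically.
\end{proof}

\subsection{Averaging}

We work in the chart of Lemma \ref{lattice}. Put
$$\delta_t(\theta,p,z)=(\theta,t^2p,tz),\qquad Z_0=p\,\p_p+\tfrac12z\,\p_z .$$
The dilation $\delta_t$ is the flow of $Z_0$ at time $2\log t$. By the lemma, $D$ preserves the germ of $Z_0$ along $\wt O$.

\begin{prop}\label{average}
There is an open, fibration-preserving symplectic embedding of an invariant neighborhood of $\wt O$ into $\wt V$, equal to the identity on $\wt O$, which is equivariant for an action of $\wt G$ on $\wt V$ commuting with the dilations.
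\end{prop}

\begin{proof}
Call a vector field $Z$ vanishing on $\wt O$ \emph{adapted} if
\begin{enumerate}
\item $\mathcal L_Z\omega=\omega$;
\item $Z$ takes local first integrals to first integrals;
\item $Z_t=\delta_t^*Z$ extends smoothly to $t=0$, with value $Z_0$.
\end{enumerate}
These conditions are convex, and $Z_0$ satisfies them.

They are also invariant under $\wt G$. For (1) and (2) this is clear, even for antisymplectic elements. For (3), note that $g\in\wt G$ preserves $\wt O$ and the symplectic orthogonal $\ker dp$ of its tangent bundle. So $z\circ g=O(|p|+|z|)$ and $p\circ g=O(|p|+|z|^2)$. Hence $\delta_t^{-1}g\delta_t$ extends smoothly to $t=0$, and its limit is a diffeomorphism commuting with the dilations.

The germ of $Z_0$ descends to a germ along the closed submanifold $\wt O/D$ of $\wt M/D$. So it is represented by a $D$-invariant adapted field $Z'$ on a $D$-invariant neighborhood $U$ of $\wt O$. Since $\wt G/D$ is compact, $\bigcap_{g\in\wt G}gU$ is open. Since $D$ is discrete and cocompact, $\wt G/D$ carries an invariant probability measure \cite[Ch.~I]{R}. The vector field
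$$Z=\int_{\wt G/D}g_*Z'\,dg$$
is adapted and $\wt G$-invariant.

Put $Y_t=2(Z_t-Z_0)/t$ for $t\in[0,1]$. This is a smooth family of symplectic vector fields that vanish on $\wt O$ and satisfy (2). Its flow $\Psi_t$ exists near $\wt O$ and preserves the fibration, by Lemma \ref{isotopy}. Moreover
$$\p_tZ_t=\tfrac2t[Z_0,Z_t]=-[Y_t,Z_t].$$
So $\Psi_t^*Z_t$ is constant, and $\Psi_1^*Z=Z_0$.

The set of points whose backward $Z$-trajectory converges to a point of $\wt O$ is therefore open. It is also invariant. On this set define
$$\Phi=\delta_t^{-1}\circ\Psi_1^{-1}\circ\exp(2\log t\cdot Z),\qquad t>0\text{ small}.$$
This does not depend on $t$, and it is an open symplectic embedding taking $Z$ to $Z_0$. Each $\Phi g\Phi^{-1}$ preserves $Z_0$. It thus extends uniquely to a diffeomorphism of $\wt V$ commuting with the dilations. By homogeneity, this extension preserves the linear fibration and multiplies the symplectic form by $\pm1$.

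Finally, restrict $\Phi$ to the set of points near which it preserves the fibration. This set is open and invariant, and it contains $\wt O$.
\end{proof}

\subsection{The linear action and the twisting group}

Consider the action on $\wt V$ just obtained. The space $\cQ$ consists of the first integrals that are homogeneous of degree two under $\delta_t$, and $\cQ_0$ of those among them that are critical along $\wt O$. Both spaces are therefore invariant.

The degree-two parts of the $f_j$ span $\cQ$. So an element preserving $F$ acts trivially on $\cQ$. This applies to $\Pi$ and to $D$. It follows that the image of $\wt G$ in $GL(\cQ)$ is compact.

Let $\mathcal P$ be any invariant complement of $\cQ_0$ in $\cQ$. It has a basis $p_a+\ell_a$ with $\ell_a\in\cQ_0$. The change of coordinates
$$(\theta,p,z)\mapsto\Big(\theta,\ p+\ell,\ \exp\big(-\textstyle\sum\theta_aX_{\ell_a}\big)z\Big)$$
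is symplectic and commutes with the dilations. After it, $\mathcal P$ is the span of the $p_a$.

Now every $g\in\wt G$ transforms $p$ linearly, so it preserves the real span of the fields $\p/\p\theta_a$. By homogeneity, $\theta\circ g$ depends only on $\theta$, and $z\circ g=B(\theta)z$. Hence $\theta\circ g$ is affine and $B$ is constant. That is, $g$ has the form \eqref{lin}. Elements preserving $\omega$ and $F$ have $A=I$ and $q\circ B=q$. Dividing by $\Pi$ gives a $G$-linearization, which proves Theorem \ref{incomplete}(1).

For Theorem \ref{main} we choose $\mathcal P$ more carefully. Put
$$\Lambda=\{c\in\cQ:\exp X_c\in\Pi\}.$$
An element of $\Pi\cap\wt G_+$ has the form \eqref{cg} and commutes with the dilations, so it is $\exp X_c$ for some $c\in\Lambda$. The group $\Pi$ acts freely and discretely on $\wt O=\R^m$. Hence $\Lambda\cap\cQ_0=\cZ$, and $\Lambda/\cZ$ embeds discretely in $\cQ/\cQ_0$. In particular, $\Lambda$ is discrete.

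Since $\Pi$ is normal, $\wt G$ preserves $\Lambda$. It acts on $\Lambda$ through a compact, hence finite, group. By Maschke's theorem over $\mathbb Q$, there is an invariant subgroup $\Lambda'$ such that $\Lambda'\oplus\cZ$ has finite index in $\Lambda$. It embeds discretely in $\cQ/\cQ_0$, so its real span meets $\cQ_0$ only in $0$.

Choose $\mathcal P\supset\Lambda'$. Then a subgroup of finite index in $\Pi$ acts trivially on $\R^{2k}$. The model is therefore $V/\Gamma$ with $\Gamma$ finite.

It remains to treat a family $F_\lambda$, $\lambda\in\R^s$. On $M\times T^*\R^s$, with coordinates $(\vartheta,\lambda)$ on the second factor, consider the system $(F_\lambda,\lambda)$. It has the complete nondegenerate orbit $O\times\R^s$. Let $\R^s$ translate $\vartheta$, and let the antisymplectic elements of $G$ change the sign of $\vartheta$. The group $G\ltimes\R^s$ then satisfies the hypotheses above.

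After Proposition \ref{average}, the flows of the $\lambda_i$ commute with the dilations, so $\lambda_i\in\cQ$. The sum of $\cQ_0$, the span of $\Lambda'$ and the span of the $\lambda_i$ is direct, because $\Lambda'$ embeds discretely among the periods of $O$. We may thus choose $\mathcal P=\mathcal P_1\oplus\langle\lambda_i\rangle$ with $\mathcal P_1\supset\Lambda'$ invariant. The linear action then respects this splitting. Symplectic reduction by $\R^s$ at the level $\lambda$ gives the required family of linearizations. Theorem \ref{main} is proved. \qed

\section{Appendix: Obstructions to linearization}

\subsection{Proof of Theorem \ref{incomplete}(2)}

If the given system has no linearization, we keep $\omega$. Otherwise we identify it with a model $\wt V/\Pi$. There each $\gamma\in\Pi$ acts as $\sgn(\gamma)\exp X_{\ell_\gamma}$, for a homomorphism $\ell:\Pi\to\cQ/\cZ$.

The deck group $S\subset\{\pm1\}^{k_h}$ of $\widehat O\to O$ preserves the kernel of $b$. So this kernel contains a class $\eta\ne0$ that transforms under a character $\nu$ of $S$. Write $\nu(\epsilon)=\prod_{i\in J}\epsilon_i$, with $J$ empty if $\nu$ is trivial. Choose a closed $1$-form $\beta$ on $\widehat O$ that transforms under $\nu$ and has $\int_\eta\beta=1$. Put
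$$c=e^{-1/|p|^2}\prod_{i\in J}\sgn(x_i)\,e^{-1/(x_iy_i)^2},\qquad\omega'=\omega+dc\wedge\beta .$$
The function $c$ is a smooth first integral with nonzero germ. It is flat along $\wt O$ and transforms under $\nu$. So $\omega'$ descends to $\wt V/\Pi$, is symplectic near $O$, and agrees with $\omega$ to infinite order along $O$.

Write $\beta=d\tau$ on $\wt O$, and put $\Theta(\xi)=\exp(-\tau(\xi)X_c)(\xi)$. By \eqref{flow}, $\Theta^*\omega=\omega'$. Also, $\Theta$ preserves every first integral. Hence $F$ is integrable for $\omega'$, and $\Theta$ is a normal chart continued along $\wt O$. For $\gamma\in\pi_1(\widehat O)$, the invariant \eqref{cg} of the new system is
$$c_\gamma=\ell_\gamma-\Big(\int_\gamma\beta\Big)c .$$

Suppose that the new system has a linearization, and let $\cQ'\supset\cQ_0'$ be the corresponding spaces of first integrals. Then $\cQ'$ contains $\cZ$ and all the $c_\gamma$. Write $\eta=\sum t_i[\gamma_i]$ and put $\ell=\sum t_i\ell_{\gamma_i}$, for some choice of representatives. We get $\ell-c\in\cQ'$. Moreover $\ell\in\cQ_0$, because $b(\eta)=0$.

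If $\nu$ is trivial, we note that $\ell-c$ is critical at $x_0$, so it lies in $\cQ_0'$. It must then vanish on the set $\{z=0\}$ of points of rank $m$. But on that set it equals $-e^{-1/|p|^2}$.

If $\nu$ is not trivial, we note that the homomorphism $\gamma\mapsto\ell_\gamma\in\cQ/\R\cZ$ is defined on all of $\Pi$. It therefore induces an $S$-invariant map on $H_1(\widehat O;\R)$, which kills $\eta$. Hence $\ell\in\R\cZ\subset\cQ'$, and so $c\in\cQ'$. But no nonzero element of $\cQ'$ is flat at $x_0$.

Both cases are contradictory. \qed

\subsection{The hypotheses on the group}

\emph{Properness cannot be dropped.} On $\R^2$ take $F=xy$ and $O=\{0\}$. Let $G=\R$ act by the flow of $(xy)^2$, so that $G=G_F$. This action is tangent to the identity at the origin and is not trivial near it. It is therefore not linearizable.

\smallskip
\emph{Compactness of $G/G_F$ cannot be dropped.} On $(\R^2,d\theta\wedge dp)$ take the analytic function
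$$F=\operatorname{Arg}(1-\theta p+ip),\qquad dF=\frac{dp+p^2d\theta}{(1-\theta p)^2+p^2}.$$
The line $O=\{p=0\}$ is a complete orbit. The group $G=\R$ of translations in $\theta$ acts properly and preserves the fibration. Translation by $t$ takes the first integral $I=p/(1-\theta p)$, defined near $O$, to $I/(1-tI)$. This action on the germ of the space of fibers is tangent to the identity and is not trivial. So there is no $G$-linearization.

\smallskip
\emph{The twisting group may act on elliptic blocks.} In \cite{MZ}, $\Gamma$ acts only on hyperbolic blocks. This is no longer possible once $G$ permutes the fibers. On $T^*(\R/2\pi\Z)\times\mathbb C$ take $F=(p,q)$ with $q=|z|^2/2$, and let $G$ be generated by the symplectic involution
$$(\theta,p,z)\mapsto(-\theta,\ q-p,\ e^{-i\theta}z).$$
It has two fixed points on the orbit $\{p=z=0\}$. It acts on $E$ by $+1$ at one of them and by $-1$ at the other. A linear action on a model with trivial $\Gamma$ cannot do this.

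\end{document}
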